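\documentclass{article}

\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dcov}{\mathrm{dcov}}

\title{A Short Proof of the Validity of the Independent Block Bootstrap for the Distance Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Betken, Dehling and Kroll that resampling blocks of two time series independently reproduces the null limit of the empirical distance covariance in the Wasserstein distance. The bootstrap statistic is, up to a small error, the squared norm of a sum of i.i.d.\@ vectors in a Hilbert space. Each summand is already nearly Gaussian, and one coupling transfers this to the sum. The proof needs no density assumption, works with $2+\delta$ moments, and allows block lengths $o(\sqrt n)$ in place of logarithmic ones.
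\end{abstract}

\section{Introduction}
Let $Z_k=(X_k,Y_k)$, $k\in\mathbb N$, be a strictly stationary sequence in $\R^{\ell_1}\times\R^{\ell_2}$, and suppose that we wish to test
\[
  H_0:\ (X_k)_{k\in\mathbb N}\text{ and }(Y_k)_{k\in\mathbb N}\text{ are independent}.
\]
A natural statistic is the empirical distance covariance of \citet{srb},
\begin{equation}
  \label{eq:dcov}
  \dcov(\theta_n):=\iint\left|\phi^{(n)}_{X,Y}(s,t)-\phi^{(n)}_X(s)\phi^{(n)}_Y(t)\right|^2\frac{\mathrm ds\,\mathrm dt}{|s|^{1+\ell_1}|t|^{1+\ell_2}}.
\end{equation}
Here $\theta_n$ is the empirical measure of $Z_1,\ldots,Z_n$, and the $\phi^{(n)}$ are the joint and marginal empirical characteristic functions. We omit the usual normalising constant, which has no effect on the results.

Under $H_0$, the statistic $n\,\dcov(\theta_n)$ has a weak limit $\zeta$. \citet{srb} prove this for i.i.d.\@ data, and \citet{davis} and \citet{kroll} for mixing data. Since the law of $\zeta$ is unknown, critical values have to be estimated. \citet{dmmst} justify a bootstrap in the i.i.d.\@ case. For time series, \citet{bdk} resample blocks of length $d$ from the two series independently. Their main theorem says that the resulting distribution converges to that of $\zeta$.

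Their proof compares the empirical and the true distribution of a block in the Wasserstein distance, in a dimension that grows with $d$. This calls for a new bound on empirical measures of mixing sequences, and it is the reason for their assumptions of bounded densities and logarithmic block length. They also need the Hoeffding decomposition of a V-statistic of order six and a limit theorem for triangular arrays. We know of no other proof for this bootstrap.

In the present paper, we first sum each pair of blocks to a single vector in a fixed Hilbert space, and only then measure the Wasserstein distance. None of the tools just listed is then needed, and we use no result of \citet{bdk}. Apart from standard facts on probability metrics, the one theorem we quote is the central limit theorem of \citet{ibragimov} for real-valued mixing sequences.

The method draws on several earlier ideas. The Hilbert space view of the distance covariance is due to \citet{srb} and \citet{lyons}. \citet{dsw} treat degenerate V-statistics through a block bootstrap for Hilbert space-valued means, and \citet{dfg} take a Hilbert space route to a wild bootstrap for kernel independence tests. These theorems do not cover the present scheme, whose summands pair observations from different times. Deducing the validity of a block bootstrap from the behaviour of a single resampled block is the convolved subsampling approach, suggested by \citet{prw} and developed for real-valued statistics by \citet{tpn}. The coupling of sums goes back to \citet{mallows} and \citet{bf}. Our contribution is to make these ideas work for independently drawn pairs of blocks, whether or not $H_0$ holds.

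Section \ref{sec:statistic} describes the bootstrap and rewrites the statistic as a squared norm. Section \ref{sec:main} states the results, and Section \ref{sec:outline} outlines the argument. Complete proofs are in Appendix \ref{app:proofs}.

\section{Test Statistic and Bootstrap Technique}
\label{sec:statistic}
Let $H_X$ be the space of functions $a:\R^{\ell_1}\to\mathbb C$ with $a(-s)=\overline{a(s)}$ that are square-integrable for $|s|^{-1-\ell_1}\mathrm ds$. With the $L_2$ inner product, it is a separable real Hilbert space. Define $H_Y$ in the same way, and define $H$ using the product weight in Eq.\@ \eqref{eq:dcov}. The product $(a\otimes b)(s,t):=a(s)b(t)$ of $a\in H_X$ and $b\in H_Y$ lies in $H$, and
\[
  \langle a\otimes b,a'\otimes b'\rangle=\langle a,a'\rangle\langle b,b'\rangle,\qquad \|a\otimes b\|=\|a\|\,\|b\|.
\]
For $x\in\R^\ell$ put $\Phi(x):=e^{i\langle\cdot,x\rangle}-1$. Rotating and rescaling the variable of integration gives $\|\Phi(x)-\Phi(x')\|^2=\kappa_\ell|x-x'|$, where $\kappa_\ell\le\int\min\{4,|s|^2\}|s|^{-1-\ell}\,\mathrm ds<\infty$. So $\Phi$ is continuous, and if $X_1$ and $Y_1$ have finite $p$-th moments, $p>2$, then
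\[
  A_k:=\Phi(X_k)-\E\Phi(X_1)\in H_X,\qquad B_k:=\Phi(Y_k)-\E\Phi(Y_1)\in H_Y
\]
are centred with finite moments of order $2p$. The expression inside the modulus in Eq.\@ \eqref{eq:dcov} is an empirical covariance, and is therefore unchanged by centring. With bars denoting sample means, we obtain
\begin{equation}
  \label{eq:norm}
  n\,\dcov(\theta_n)=\bigg\|\frac1{\sqrt n}\sum_{k=1}^nA_k\otimes B_k-\sqrt n\,\bar A\otimes\bar B\bigg\|^2.
\end{equation}

We now describe the independent block bootstrap. Given a block length $d=d(n)$, let $N:=\lfloor n/d\rfloor$ and $m:=Nd$, and cut the first $m$ observations into $N$ consecutive blocks. Draw $I_1,J_1,\ldots,I_N,J_N$ uniformly from $\{1,\ldots,N\}$, independently of each other and of the data. The bootstrap sample consists of the $X$-blocks $I_1,\ldots,I_N$, paired with the $Y$-blocks $J_1,\ldots,J_N$. Its empirical distance covariance is called $V^*$.

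Write $A_{i,t}:=A_{(i-1)d+t}$ and $B_{j,t}:=B_{(j-1)d+t}$, and set
\[
  W_{ij}:=\frac1{\sqrt d}\sum_{t=1}^dA_{i,t}\otimes B_{j,t},\qquad W_k^*:=W_{I_kJ_k}.
\]
Applied to the bootstrap sample, Eq.\@ \eqref{eq:norm} reads
\begin{equation}
  \label{eq:bootnorm}
  mV^*=\|T^*\|^2,\qquad T^*:=\frac1{\sqrt N}\sum_{k=1}^NW_k^*-R^*,\qquad R^*:=\sqrt m\,\bar A^*\otimes\bar B^*,
\end{equation}
where $\bar A^*:=m^{-1}\sum_{k,t}A_{I_k,t}$ and $\bar B^*:=m^{-1}\sum_{k,t}B_{J_k,t}$. Given the data, the $W_k^*$ are i.i.d., and $\bar A^*$ is independent of $\bar B^*$.

\section{Main Theoretical Results}
\label{sec:main}
\subsection{Summary}
Theorem \ref{thm:main} is the main theorem of \citet{bdk} under weaker assumptions. It holds both under $H_0$ and under alternatives, so the bootstrap critical values stay bounded in probability when the two series are dependent. Proposition \ref{prop:block} is a complement which examines the condition on the block length.

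\subsection{Technical Preliminaries}
For random elements $U$ and $V$, the coefficient of absolute regularity is
\[
  \beta(U,V):=d_{TV}\big(\mathcal L(U,V),\mathcal L(U)\otimes\mathcal L(V)\big),\qquad d_{TV}(P,Q):=\sup_F|P(F)-Q(F)|.
\]
This agrees with the definition by partitions; see \citet[Chapter 3]{bradley}. We put $\beta(k):=\sup_j\beta\big((Z_i)_{i\le j},(Z_i)_{i\ge j+k}\big)$ for $k\ge1$, and $\beta(0):=1$.

The Wasserstein distance $d_q(U,V)$, $q\in\{1,2\}$, is the infimum of $\|U-V\|_{L_q}$ over all couplings of the two laws. We write $\E^*$ for the conditional expectation given the data, and $d_q^*$ for the distance computed from conditional laws. We use the following standard facts.
\begin{enumerate}
  \item[(F1)] On a separable Hilbert space, the infimum defining $d_2$ is attained, and $d_2$ is a complete metric on the laws with finite second moment. Convergence in $d_2$ is equivalent to weak convergence together with convergence of $\E\|\cdot\|^2$ \citep[Theorems 4.1, 6.9 and 6.18]{villani}.
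  \item[(F2)] On a separable metric space, weak convergence of probability measures is determined by a countable family of bounded continuous functions \citep{varadarajan}.
  \item[(F3)] Let $(\xi_k)$ be a centred, strictly stationary real sequence with $\E|\xi_1|^p<\infty$ for some $p>2$, whose mixing coefficients satisfy $\sum_k\beta_\xi(k)^{1-2/p}<\infty$. Then the variance of $n^{-1/2}\sum_{k\le n}\xi_k$ tends to some $\sigma^2\in[0,\infty)$, and its law tends weakly to $\mathcal N(0,\sigma^2)$ \citep[Theorem 1.7, stated there for the smaller strong mixing coefficients]{ibragimov}.
\end{enumerate}

\subsection{Results on the Test for Independence}
Let $(Y_k')$ be a copy of $(Y_k)$ that is independent of $(X_k)$. By $\zeta$ we mean the weak limit of $n$ times the empirical distance covariance of $(X_k,Y_k')_{k\le n}$. Under $H_0$, this is the weak limit of $n\,\dcov(\theta_n)$. Its existence is part of what we prove.

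\begin{theorem}
  \label{thm:main}
  Let $(Z_k)_{k\in\mathbb N}$ be strictly stationary, and assume that for some $p>2$
  \begin{equation}
    \label{eq:assumption}
    \E|X_1|^p+\E|Y_1|^p<\infty\qquad\text{and}\qquad\sum_{k=0}^\infty\beta(k)^{1-2/p}<\infty.
  \end{equation}
  If $d\to\infty$ and $d^2/n\to0$, then
  \[
    d_1^*(\zeta,nV^*)\xrightarrow[n\to\infty]{\Prob}0.
  \]
\end{theorem}

\begin{remark}
  Theorem 1 of \citet{bdk} has the same conclusion. It assumes $4+\delta$ moments, $\beta(k)=\mathcal O(k^{-r})$ with $r>18$, a bound on the densities of $(Z_1,\ldots,Z_d)$, and $d\to\infty$ with $d=\mathcal O(\log(n)^\gamma)$, $\gamma<1/2$. It is thus contained in the case $p=4$ of Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
  For fixed $L$, the lagged vectors $(Z_k,\ldots,Z_{k+L})$ inherit Eq.\@ \eqref{eq:assumption}. Hence Theorem \ref{thm:main} applies directly to the bootstrap in the $L$-lag-test of \citet{bdk}.
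\end{remark}

\subsection{The Condition on the Block Length}
The restriction $d=o(\sqrt n)$ is needed only under alternatives, and there it cannot be relaxed to $d=\mathcal O(\sqrt n)$.

\begin{proposition}
  \label{prop:block}
  (i) Under $H_0$, Theorem \ref{thm:main} remains true with $d/n\to0$ in place of $d^2/n\to0$.

  (ii) If $X_k=Y_k$ are i.i.d.\@ uniform on $\{-1,1\}$ and $d=\lfloor\sqrt n\rfloor$, the conclusion of Theorem \ref{thm:main} fails.
\end{proposition}

\section{Outline of Proofs}
\label{sec:outline}
Let $B_k':=\Phi(Y_k')-\E\Phi(Y_1)$ and
\[
  S_n:=\frac1{\sqrt n}\sum_{k=1}^nA_k\otimes B_k'.
\]
The sums $S_n$ converge in $d_2$ to a centred Gaussian vector $G$, and $\zeta$ has the law of $\|G\|^2$ (Lemma \ref{lem:clt}). A normalised sum of independent copies of $G$ is again a copy of $G$. Coupling the terms in Eq.\@ \eqref{eq:bootnorm} one by one therefore gives
\begin{equation}
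  \label{eq:key}
  d_2^*(T^*,G)\le d_2^*(W_1^*,G)+\sqrt N\,\|\E^*W_1^*\|+\big(\E^*\|R^*\|^2\big)^{1/2}.
\end{equation}
Two randomly chosen blocks are usually far apart, so most $W_{ij}$ are almost distributed as $S_d$, even when $H_0$ fails. Chebyshev's inequality and a second moment computation then show that the first term tends to zero (Lemma \ref{lem:oneblock}). The other two terms involve products of two centred averages, and are small by a variance bound (Lemma \ref{lem:errors}). All moment estimates come from a single application of H\"older's inequality (Lemma \ref{lem:decouple}).

\appendix
\section{Proofs and Auxiliary Results}
\label{app:proofs}
We assume Eq.\@ \eqref{eq:assumption} throughout. The letter $C$ denotes constants that do not depend on $n$ or $d$.

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) of the first lemma is a form of the inequality of \citet{yoshihara}.

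\begin{lemma}
  \label{lem:decouple}
  (i) Let $V'$ be a copy of $V$ independent of $U$, and let $g(U,V)$ and $g(U,V')$ be real with $L_{p/2}$-norms at most $M$. Then
  \[
    |\E g(U,V)-\E g(U,V')|\le2M\beta(U,V)^{1-2/p}.
  \]
  (ii) Let $(U_k)$ be a centred stationary sequence in a separable Hilbert space, with mixing coefficients at most $2\beta(k)$. Then, with $C$ depending only on $p$ and $(\beta(k))$,
  \[
    \E\Big\|\sum_{k=1}^nU_k\Big\|^2\le\sum_{k,l=1}^n|\E\langle U_k,U_l\rangle|\le Cn\|U_1\|_{L_p}^2.
  \]
\end{lemma}
\begin{proof}
  Let $P$ and $Q$ be the laws of $(U,V)$ and $(U,V')$. The measure $|P-Q|$ is at most $P+Q$ and has mass $2\beta(U,V)$. By H\"older's inequality,
  \[
    \int|g|\,\mathrm d|P-Q|\le\big(2M^{p/2}\big)^{2/p}\big(2\beta(U,V)\big)^{1-2/p},
  \]
  which is (i). Taking for $g$ the inner product gives $|\E\langle U_k,U_l\rangle|\le4\|U_1\|_{L_p}^2\beta(|k-l|)^{1-2/p}$, and (ii) follows by summation.
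\end{proof}

The next lemma does not involve the bootstrap. It is known, cf.\@ \citet{dsw} and \citet{davis}, and we include the usual projection argument for completeness.

\begin{lemma}
  \label{lem:clt}
  There is a centred Gaussian vector $G$ in $H$ with $\E\|G\|^2<\infty$ and $d_2(S_n,G)\to0$. The limit $\zeta$ exists and has the law of $\|G\|^2$.
\end{lemma}
\begin{proof}
  The sequence $U_k:=A_k\otimes B_k'$ is stationary, centred and in $L_p$. Its mixing coefficients are at most $2\beta(k)$, because $d_{TV}$ is subadditive over product measures. Let $\Pi_K$ be the projection onto the first $K$ vectors of an orthonormal basis of $H$. By (F3) and the Cram\'er--Wold device, $\Pi_KS_n$ converges weakly together with its second moments, and hence in $d_2$. By Lemma \ref{lem:decouple}(ii) and dominated convergence,
  \[
    \sup_n\E\|S_n-\Pi_KS_n\|^2\le C\|U_1-\Pi_KU_1\|_{L_p}^2\xrightarrow[K\to\infty]{}0.
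  \]
  So $(S_n)$ is a Cauchy sequence for $d_2$, and has a limit $G$ by (F1). By (F3), $\langle G,h\rangle$ is centred normal for every $h\in H$. Finally, Lemma \ref{lem:decouple}(ii) gives $\sqrt n\,\E\|\bar A\otimes\bar B'\|\le C/\sqrt n$, so the last claim follows from Eq.\@ \eqref{eq:norm}.
\end{proof}

We now show that a single resampled pair of blocks has the right limit. Step 1 adapts the variance argument for subsampling of \citet{pr}. Step 2 has a real-valued counterpart in Theorem 3 of \citet{tpn}.

\begin{lemma}
  \label{lem:oneblock}
  If $d\to\infty$ and $d/N\to0$, then $d_2^*(W_1^*,G)\to0$ in probability.
\end{lemma}
\begin{proof}
  \emph{Step 1: bounded functions.} Let $f:H\to[0,1]$ be continuous, and put $g:=f-\E f(S_d)$. Then
  \[
    \E\big[(\E^*g(W_1^*))^2\big]=\frac1{N^4}\sum_{i,j,i',j'=1}^N\E\big[g(W_{ij})g(W_{i'j'})\big].
  \]
  For all but a fraction $18/N$ of the terms, any two of the four indices differ by at least $2$. The four corresponding blocks of $(Z_k)$ are then separated by gaps of length at least $d$. Splitting them off one at a time shows that their joint law is within $3\beta(d)$ of the product law in $d_{TV}$. Under the product law, $W_{ij}$ and $W_{i'j'}$ are independent copies of $S_d$, and the expectation vanishes. As $|g|\le1$, the display is at most $18/N+6\beta(d)$, which tends to $0$. By Lemma \ref{lem:clt} and rescaling,
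  \begin{equation}
    \label{eq:weak}
    \E^*f(W_1^*)\to\E f(G)\quad\text{in $L_2$, for every bounded continuous $f$.}
  \end{equation}

  \emph{Step 2: second moments.} Put $M_n:=\E^*\|W_1^*\|^2=N^{-2}\sum_{i,j}\|W_{ij}\|^2$ and $M:=\E\|G\|^2$. However the $i$-th $X$-block and the $j$-th $Y$-block are coupled, we have
  \[
    \|W_{ij}\|_{L_p}\le\sqrt d\,\|A_1\|_{L_{2p}}\|B_1\|_{L_{2p}}.
  \]
  These blocks are at least $|i-j|$ time steps apart. So Lemma \ref{lem:decouple}(i), applied to $\|W_{ij}\|^2$, yields
  \begin{equation}
    \label{eq:second}
    \big|\E M_n-\E\|S_d\|^2\big|\le\frac{Cd}{N^2}\sum_{i,j=1}^N\beta(|i-j|)^{1-2/p}\le\frac{Cd}N.
  \end{equation}
  Hence $\E M_n\to M$. Eq.\@ \eqref{eq:weak} with $f=\min\{\|\cdot\|^2,K\}$ gives $\limsup_n\E(M-M_n)_+\le M-\E f(G)$, and the right-hand side tends to $0$ as $K\to\infty$. Therefore
  \[
    \E|M_n-M|=\E M_n-M+2\,\E(M-M_n)_+\to0.
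  \]

  \emph{Step 3: conclusion.} Every subsequence has a further subsequence along which, almost surely, $M_n\to M$ and $\E^*f(W_1^*)\to\E f(G)$ for all $f$ in the countable family from (F2). Along it, $d_2^*(W_1^*,G)\to0$ almost surely by (F1).
\end{proof}

\begin{lemma}
  \label{lem:errors}
  For every block length $d\le n$,
  \[
    \E\big[\sqrt N\,\|\E^*W_1^*\|\big]\le C\sqrt{d/N}\qquad\text{and}\qquad\E\big[(\E^*\|R^*\|^2)^{1/2}\big]\le C/\sqrt m.
  \]
\end{lemma}
\begin{proof}
  Let $\hat A_t:=N^{-1}\sum_iA_{i,t}$ and $\hat B_t:=N^{-1}\sum_jB_{j,t}$. Since $I_1$ and $J_1$ are independent,
  \begin{equation}
    \label{eq:mean}
    \E^*W_1^*=\frac1{\sqrt d}\sum_{t=1}^d\hat A_t\otimes\hat B_t.
  \end{equation}
  The sequences $(A_{i,t})_i$ and $(B_{j,t})_j$ have mixing coefficients at most $\beta(kd)\le\beta(k)$. So $\E\|\hat A_t\|^2$ and $\E\|\hat B_t\|^2$ are at most $C/N$ by Lemma \ref{lem:decouple}(ii). The Cauchy--Schwarz inequality gives $\E\|\E^*W_1^*\|\le C\sqrt d/N$, which is the first bound.

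  Given the data, $\bar A^*$ is the average of $N$ independent draws from the $N$ block means. Thus
  \[
    \E^*\|\bar A^*\|^2\le\Big\|\frac1m\sum_{k=1}^mA_k\Big\|^2+\frac1{N^2}\sum_{i=1}^N\Big\|\frac1d\sum_{t=1}^dA_{i,t}\Big\|^2.
  \]
  By Lemma \ref{lem:decouple}(ii), both terms have expectation at most $C/m$. The same holds for $\bar B^*$. Since $\E^*\|R^*\|^2=m\,\E^*\|\bar A^*\|^2\,\E^*\|\bar B^*\|^2$, the second bound also follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The assumption $d^2/n\to0$ implies $d/N\to0$ and $n/m\to1$. Fix the data, and let $(W_k^*,G_k)$, $1\le k\le N$, be independent copies of an optimal coupling of $W_1^*$ and $G$. Then $N^{-1/2}\sum_kG_k$ has the law of $G$. The differences $W_k^*-G_k$ are i.i.d.\@ with mean $\E^*W_1^*$, so
  \[
    \E^*\bigg\|\frac1{\sqrt N}\sum_{k=1}^N(W_k^*-G_k)\bigg\|^2=d_2^*(W_1^*,G)^2+(N-1)\|\E^*W_1^*\|^2.
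  \]
  Together with Eq.\@ \eqref{eq:bootnorm} and the triangle inequality, this proves Eq.\@ \eqref{eq:key}. By Lemmas \ref{lem:oneblock} and \ref{lem:errors}, $\Delta_n:=d_2^*(T^*,G)\to0$ in probability.

  Now apply $\big|\|u\|^2-\|v\|^2\big|\le\|u-v\|^2+2\|u-v\|\,\|v\|$ to an optimal coupling of $T^*$ and $G$. Since $nV^*=\frac nm\|T^*\|^2$ and $\zeta$ has the law of $\|G\|^2$, we get
  \[
    d_1^*(\zeta,nV^*)\le\frac nm\Big(\Delta_n^2+2\Delta_n\sqrt{\E\zeta}\Big)+\Big(\frac nm-1\Big)\E\zeta\xrightarrow[n\to\infty]{\Prob}0.\qedhere
  \]
\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}
\begin{proof}[Proof of (i)]
  We still have $N\to\infty$ and $n/m\to1$. The stronger condition $d/N\to0$ was used only for Eq.\@ \eqref{eq:second} and for the first bound in Lemma \ref{lem:errors}. Under $H_0$, every $W_{ij}$ has the law of $S_d$, so the left-hand side of Eq.\@ \eqref{eq:second} is zero. Moreover, Eq.\@ \eqref{eq:mean}, independence, the bound $\E\|\hat B_t\|^2\le C/N$ and Lemma \ref{lem:decouple}(ii) give
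  \[
    N\,\E\|\E^*W_1^*\|^2=\frac Nd\sum_{s,t=1}^d\E\langle\hat A_s,\hat A_t\rangle\,\E\langle\hat B_s,\hat B_t\rangle\le\frac C{dN^2}\sum_{k,l=1}^m|\E\langle A_k,A_l\rangle|\le\frac CN.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of (ii)]
  Take $n=d^2$ with $d\ge2$, so that $N=d$ and $m=n$. We have $A_k=B_k=X_ku$ with $u(s)=i\sin s$. Hence $T^*=\tau^*\,u\otimes u$ for a real variable $\tau^*$, and $G=\xi\,u\otimes u$ with $\xi$ standard normal. If the conclusion of Theorem \ref{thm:main} held, $|\tau^*|$ would converge in (unconditional) distribution to $|\xi|$.

  The number $K$ of indices $k$ with $I_k=J_k$ is binomial with parameters $N$ and $1/N$. Each such index contributes $d/\sqrt n=1$ to $\tau^*$. By the second bound in Lemma \ref{lem:errors},
  \[
    \tau^*=K+Q+o_\Prob(1),\qquad Q:=\frac1{\sqrt n}\sum_{k:\,I_k\ne J_k}\,\sum_{t=1}^dX_{(I_k-1)d+t}X_{(J_k-1)d+t}.
  \]
  Given all the indices, $Q^2$ has mean $N^{-1}\#\{(k,l):I_k\ne J_k,\ \{I_k,J_k\}=\{I_l,J_l\}\}$. Two independent uniform pairs of distinct indices agree as sets with probability $2/(N(N-1))$. So $\E[Q^2\mid K]\le(N+2)/N\le2$, and $\Prob(|Q|\le2\mid K)\ge1/2$. For every integer $r\ge3$, the Portmanteau theorem would now give
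  \[
    \Prob(|\xi|\ge r-3)\ge\tfrac12\lim_{N\to\infty}\Prob(K=r)=\frac1{2e\,r!}.
  \]
  This is false for large $r$, as the left-hand side is at most $2e^{-(r-3)^2/2}$.
\end{proof}

\end{document}
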